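\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title{Periodic Normalization of Arbitrary Order at Bifurcations\\ of Limit Cycles in Delay Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bosschaert, Lentjes, Spek and Kuznetsov expressed the critical normal form coefficients of the three codimension one bifurcations of limit cycles in classical delay differential equations (DDEs) through a characteristic operator. We prove a single formula for every coefficient of the periodic normal form. It holds at any order, with any number of parameters, and for any configuration of critical multipliers, resonances and Jordan blocks. We also construct a center manifold that carries this normal form and contains all solutions staying near the cycle. Apart from smoothness, the only hypothesis is that the characteristic operator is Fredholm on the imaginary axis and invertible at one of its points. This always holds for DDEs with finite or exponentially fading delay and for renewal equations. Under natural conditions it also holds for neutral, mixed-type and abstract equations.
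\end{abstract}

\section{Introduction}
When a limit cycle loses hyperbolicity, the coefficients of a normal form tell which invariant sets appear near it. We study these coefficients for delay equations of the form
\begin{equation}\label{DE}\tag{DE}
 A\dot x(t)=F(x_t,\alpha),\qquad x_t(\theta):=x(t+\theta),\quad \theta\in\R,
\end{equation}
where $x(t)$ lies in a real Banach space $E$, $A$ is a bounded projection on $E$, and $\alpha\in\R^{n_p}$ is a vector of parameters. A classical DDE has $E=\R^n$ and $A=I$, and its right-hand side depends only on $\theta\in[-h,0]$. Renewal equations have $A=0$, and neutral equations arise from other projections. We compute the periodic normal form of \eqref{DE} at an arbitrary nonhyperbolic cycle, and we prove that it governs the solutions near that cycle.

\subsection{Background, aims and challenges}
Periodic normal forms for ODEs go back to Iooss \cite{Iooss}. Formulas for their coefficients in terms of linear boundary-value problems were obtained case by case, for codimension one in \cite{KGDD} and for codimension two in \cite{DW1,DW2}. Parameter-dependent coefficients for five of the codimension two cases were added recently in \cite{LBK}.

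For classical DDEs, Lentjes, Spek, Bosschaert and Kuznetsov established periodic center manifolds \cite{LSBK1} and normal forms \cite{LSBK2} by sun-star calculus. In \cite{BLSK}, which is our starting point, the same authors introduced the characteristic operator $\Delta(z)$. They used it to compute the critical coefficients of the fold, period-doubling and Neimark--Sacker bifurcations. They left open codimension two, dependence on parameters, and the extension to renewal equations, infinite delay and abstract DDEs. Codimension two formulas for classical DDEs are announced in \cite{LDFK}. Lentjes and de Wolff \cite{LdW} have since developed the linear theory of $\Delta$, including infinite delays and advanced arguments.

Our first aim is to replace the separate derivations by one rule. Suppose that the terms of degree less than $j$ are known, and let $R_j$ be the residual of degree $j$ that they leave in \eqref{DE}. Then the next term of the normal form can be taken to be
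\[
 \text{the resonant part of }\quad \frac1T\int_0^T P(\tau)R_j(\tau,\xi,\alpha)\,d\tau ,
\]
where $T$ is the period and the rows of $P$ come from the adjoint Jordan chains of $\Delta$. The residual is explicit, and only periodic linear problems for $\Delta$ have to be solved.

Our second aim is to justify this rule for all of \eqref{DE}. The closest results outside the classical setting are the center manifolds of Hupkes and Verduyn Lunel near periodic solutions of mixed-type differential equations \cite{HVL}, and those of Faye and Scheel near equilibria of convolution equations \cite{FS}. There are two difficulties. First, \eqref{DE} need not define a semiflow, so that a Poincar\'e map may not exist. Second, nearby solutions drift along the cycle. Removing this drift by a change of time makes the delays depend on the solution, which costs a derivative that a neutral equation does not return. We therefore keep the original time, and evaluate a Green's operator of the linearized equation at the current phase of the solution.

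Several tools are borrowed. The unknowns are an embedding and an inner flow, as in the parametrization method; see \cite{YGL,BRW} for its use with delays. Separating the semisimple and unipotent parts of the monodromy follows Takens \cite{Takens}. We work with entire trajectories as in \cite{HVL,FS}, use the Floquet transform \cite{Kuchment}, and obtain smoothness on a scale of weighted spaces as in \cite{VvG}.

\subsection{Overview}
Section~\ref{s:main} describes the setting and states the main theorem. Section~\ref{s:spec} derives the required linear theory from $\Delta$. Section~\ref{s:nf} proves the general formula, recovers the coefficients of \cite{BLSK}, and writes out several coefficients of higher codimension. The center manifold is constructed in Section~\ref{s:cm}. In Section~\ref{s:ex} we verify the hypothesis for the classes of equations named above, and show that its Fredholm part cannot be omitted.

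\section{Periodic center manifolds and normal forms for delay equations}\label{s:main}
For a Banach space $Z$ and $\eta\ge0$, let $X_\eta(Z)$ be the space of continuous $y:\R\to Z$ with
\[
 \|y\|_\eta:=\sup_{t}e^{-\eta|t|}|y(t)|<\infty .
\]
We omit $Z$ when it is clear. Note that $\|y_t\|_\eta\le e^{\eta|t|}\|y\|_\eta$, and that $t\mapsto y_t$ is continuous into $X_{\eta'}$ if $y\in X_\eta$ and $\eta'>\eta$. We write $A\dot y$ for the derivative of $Ay$, and put $X_\eta^A:=\{y\in X_\eta(E):A\dot y\in X_\eta(E)\}$. The $T$-periodic elements of $X_0(E)$ and $X_0^A$ form the spaces $C_T$ and $C_T^A$. Spaces are complexified when needed.

Let $\gamma\in C_T^A$ be a nonconstant solution of \eqref{DE} at $\alpha=0$ with minimal period $T$, and let $\Gamma:=\{\gamma_s:s\in\R\}$. We assume that $F$ is $C^m$ near $\Gamma\times\{0\}$ in $X_{\eta_0}(E)\times\R^{n_p}$ for some $\eta_0\in(0,1)$. Let $\mathcal I\ni0$ be an interval, possibly $\R$, such that $F(\phi,\alpha)$ depends on $\phi$ only through $\phi|_{\mathcal I}$. Put
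\[
 L(t):=D_1F(\gamma_t,0),\qquad (\Lambda y)(t):=A\dot y(t)-L(t)y_t .
\]
The \emph{characteristic operator} $\Delta(z):C_T^A\to C_T$ is
\[
 (\Delta(z)q)(t):=A\dot q(t)+zAq(t)-L(t)[\theta\mapsto e^{z\theta}q(t+\theta)] .
\]
It is holomorphic for $|\operatorname{Re}z|<\eta_0$, and for classical DDEs it is the operator of \cite{BLSK}. Our hypothesis is
\begin{equation}\label{H}\tag{H}
 \Delta(z)\text{ is Fredholm for all }z\in i\R\text{ and invertible for some }z\in i\R .
\end{equation}

We show in Section~\ref{s:spec} that under \eqref{H} the solutions of $\Lambda y=0$ of subexponential growth form a space of finite dimension $n_0+1$. It has a real basis consisting of the columns of
\begin{equation}\label{floq}
 \Phi(t)=Q(t)e^{tJ},\qquad Q(t+T)=Q(t)S,
\end{equation}
where $S$ is orthogonal, $J$ is nilpotent and $SJ=JS$. For the first standard basis vector $e_0$ we have $Qe_0=\dot\gamma$, $Se_0=e_0$ and $Je_0=0$. The eigenvalues of $S$ are the critical Floquet multipliers.

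\subsection{Periodic normal forms of arbitrary order}
Write $c=(\tau,\xi)\in\R\times\R^{n_0}$, identify $\xi$ with $(0,\xi)$, and let $N$ be the lower right $n_0\times n_0$ block of $J$. The monomial $\xi^\mu\alpha^\nu$ is given \emph{degree} $|\mu|+2|\nu|$, and accordingly $\varrho:=|\xi|+|\alpha|^{1/2}$. The part of degree $j$ of a Taylor expansion is denoted by $[\,\cdot\,]_j$.

We use two spaces of homogeneous polynomials of degree $j$ in $(\xi,\alpha)$. The space $\mathcal W_j$ consists of the $\R^{1+n_0}$-valued ones with $w(S\xi,\alpha)=Sw(\xi,\alpha)$. The space $\mathcal K_j$ consists of the $E$-valued ones whose coefficients are $C^{m-j-2}$ functions of $\tau$ and which satisfy $K(\tau+T,\xi,\alpha)=K(\tau,S\xi,\alpha)$. Consider
\begin{equation}\label{KW}
 K=\gamma(\tau)+K_1+\dots+K_k,\qquad W=w_1+\dots+w_k,\qquad K_1=Q(\tau)\xi,\quad w_1=J\xi,
\end{equation}
with $K_j\in\mathcal K_j$ and $w_j\in\mathcal W_j$. We want $K$ to map solutions of
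\begin{equation}\label{trunc}
 \dot c=e_0+W(\xi,\alpha)
\end{equation}
to approximate solutions of \eqref{DE}.

Let $\partial_W$ be differentiation in $c$ along $W$, and let $\partial_N$ be differentiation in $\xi$ along $N\xi$. The operator $\partial_N$ is nilpotent in each degree, $\partial_W-\partial_N$ raises the degree, and $\partial_W$ commutes with $\partial_\tau$. Hence, if $c^*$ solves \eqref{trunc} with $c^*(0)=(\tau,\xi)$, Taylor's formula in $\theta$ gives
\begin{equation}\label{hist}
 h_j(\theta):=[K(c^*(\theta),\alpha)]_j=\sum_{l\ge0}\frac{\theta^l}{l!}\,[\partial_W^lK]_j(\tau+\theta,\xi,\alpha).
\end{equation}
The sum is finite, so $h_j\in X_\eta$ for all $\eta>0$.

\begin{definition}
The pair \eqref{KW} is a \emph{periodic normal form of order $k$} if
\begin{equation}\label{inv}
 A(\partial_\tau+\partial_W)K=F(\gamma_\tau+h_1+\dots+h_k,\alpha)+O(\varrho^{k+1}).
\end{equation}
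\end{definition}

Put $\mathsf D(\tau,\xi):=(\tau+T,S^{-1}\xi)$, so that $K\circ\mathsf D=K$.

\begin{theorem}\label{main}
Assume \eqref{H}, and let $k\ge2$, $r\ge k+1$ and $m\ge k+r+5$. Periodic normal forms of order $k$ exist, and the recursion of Theorem~\ref{formula} produces all of them.

For each of them there are $\varepsilon,\delta>0$ and $C^r$ maps $\hat K(c,\alpha)$ and $\hat W(c,\alpha)$, defined for $c\in\R^{1+n_0}$ and $|\alpha|<\delta$, with
\[
 \hat K=K+O(\varrho^{k+1}),\qquad \hat W=W+O(\varrho^{k+1}),\qquad
 \hat K\circ\mathsf D=\hat K,\qquad \hat W\circ\mathsf D=S^{-1}\hat W .
\]
The solutions of $\dot c=e_0+\hat W(c,\alpha)$ exist on $\R$, and the functions $x(t)=\hat K(c(t),\alpha)$ have the following properties.
\begin{enumerate}
\item[(i)] The function $x$ satisfies \eqref{DE} at every time $t$ for which $|\xi|\le\varepsilon$ on $t+\mathcal I$.
\item[(ii)] Every solution of \eqref{DE} on $\R$ with $\sup_t\dist_{X_{\eta_0}}(x_t,\Gamma)<\delta$ is of this form, with $|\xi|<\varepsilon$ on $\R$.
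\item[(iii)] The map $c(0)\mapsto x$ is a $C^r$ embedding of $\{|\xi|<\varepsilon\}/\mathsf D$ into $X_{\eta_0}$. For $\alpha=0$, its tangent space at $\gamma_\tau$ is spanned by the columns of $\Phi(\tau+\cdot)$.
\end{enumerate}
\end{theorem}

For a classical DDE, restricting these functions $x$ to $[-h,0]$ gives a locally invariant center manifold in the usual state space.

\begin{remark}\label{rot}
The polynomial $W$ is independent of $\tau$, even at resonances. To return to the coordinates of \cite{Iooss,BLSK}, replace each complex coordinate $\xi_i$ that belongs to a nonreal multiplier $e^{\sigma T}$ by $e^{\sigma\tau}\xi_i$. \hfill$\lozenge$
\end{remark}

\section{Periodic spectral computations}\label{s:spec}
We assume \eqref{H} until the end of Section~\ref{s:cm}. Write
\[
 \langle p,y\rangle:=\frac1T\int_0^Tp(\tau)y(\tau)\,d\tau ,
\]
and let $\mathsf T_sy:=y_s$. A functional $\mu=\langle p,\cdot\rangle$ on $C_T$ is called \emph{regular} if $p:\R\to E^*$ is $T$-periodic and $C^\infty$. Regular functionals separate points, and $s\mapsto\mu\mathsf T_s$ is smooth in norm for each of them.

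\begin{lemma}\label{gamma}
The function $\gamma$ is $C^m$. Hence $L$ is $C^{m-1}$ in operator norm, and $\Lambda\dot\gamma=0$.
\end{lemma}
\begin{proof}
The map $\mathcal F(y)(t):=A\dot y(t)-F(y_t,0)$ is $C^m$ from a neighborhood of $\gamma$ in $C_T^A$ to $C_T$. Its derivative at $\gamma$ is the Fredholm operator $\Delta(0)$. Choose a finite vector $\mu$ of regular functionals that is injective on $\ker\Delta(0)$. Then $(\Delta(0),\mu)$ has a bounded left inverse. By the inverse function theorem, $(\mathcal F,\mu)$ has a local $C^m$ left inverse $\Theta$. For small $s$ we get $\gamma_s=\Theta(0,\mu\mathsf T_s\gamma)$, which is $C^m$ in $s$.
\end{proof}

\subsection{Smooth Jordan chains of the characteristic operator}
The operators $\Delta(z+2\pi i/T)$ and $\Delta(z)$ are conjugate through multiplication by $e^{2\pi it/T}$. By the analytic Fredholm theorem, there is therefore an $\eta_1\in(0,\eta_0/2)$ such that $\Delta(z)$ is invertible for $|\operatorname{Re}z|\le2\eta_1$, except at finitely many imaginary points modulo $2\pi i/T$. Fix one representative $\sigma$ of each.

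We use Keldysh's theorem for holomorphic Fredholm functions \cite[Chapter~1]{MM} in the following matrix form. For each $\sigma$ there are a nilpotent Jordan matrix $J_\sigma$ and bounded linear maps $Q_\sigma:\C^{n_\sigma}\to C_T^A$ and $P_\sigma:C_T\to\C^{n_\sigma}$ such that
\begin{equation}\label{keld}
 \Delta(z)^{-1}-Q_\sigma(z-\sigma-J_\sigma)^{-1}P_\sigma\quad\text{is holomorphic at }\sigma,
\end{equation}
and
\begin{gather}
 \sum_{l\ge0}\frac{\Delta^{(l)}(\sigma)Q_\sigma J_\sigma^l}{l!}=0,\qquad
 \sum_{l\ge0}\frac{J_\sigma^lP_\sigma\Delta^{(l)}(\sigma)}{l!}=0,\label{chains}\\
 \sum_{i,l\ge0}\frac{J_\sigma^lP_\sigma\Delta^{(i+l+1)}(\sigma)Q_\sigma J_\sigma^i}{(i+l+1)!}=I.\label{norm}
\end{gather}
The columns of $Q_\sigma$ form a canonical system of Jordan chains. The rows of $P_\sigma$ are the adjoint chains, and they are determined by \eqref{chains} and \eqref{norm}. It follows from \eqref{norm} that
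\begin{equation}\label{min}
 \bigcap_l\ker Q_\sigma J_\sigma^l=\{0\},\qquad \sum_l\operatorname{ran}J_\sigma^lP_\sigma=\C^{n_\sigma}.
\end{equation}

\begin{lemma}
The columns of $Q_\sigma$ are $C^{m-1}$. Moreover, $P_\sigma y=\langle P_\sigma(\cdot),y\rangle$ for a $T$-periodic $C^{m-3}$ function $P_\sigma(\cdot)$ with values in $\mathcal L(E,\C^{n_\sigma})$.
\end{lemma}
\begin{proof}
The operator $\mathsf T_s\Delta(z)\mathsf T_{-s}$ is obtained by replacing $L$ by $L(s+\cdot)$, so it is $C^{m-1}$ in $s$. By Cauchy's formula, so is $\mathsf T_sB_l\mathsf T_{-s}$ for each Laurent coefficient $B_l:=Q_\sigma J_\sigma^lP_\sigma$. Thus $B_l$ maps smooth functions to $C^{m-1}$ functions. Smooth functions are dense and $B_l$ has finite rank, so its whole range consists of $C^{m-1}$ functions. By \eqref{min}, these ranges span the range of $Q_\sigma$.

Likewise, $s\mapsto\mu B_l\mathsf T_s$ is $C^{m-1}$ in norm for regular $\mu$. By \eqref{min}, each row $\ell$ of $P_\sigma$ is a linear combination of such functionals $\mu B_l$. The functionals $\ell_j(e):=\ell(e^{2\pi ij\cdot/T}e)$ on $E$ therefore have norm $O(|j|^{1-m})$. The series $\sum_j\ell_je^{-2\pi ij\tau/T}$ defines a $C^{m-3}$ function. It represents $\ell$ on trigonometric polynomials, and hence on $C_T$.
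\end{proof}

Let $Q(t)$ be the row of blocks $e^{\sigma t}Q_\sigma(t)$, and let $P(t)$ be the column of blocks $e^{-\sigma t}P_\sigma(t)$. Let $J$ and $S$ be block diagonal with blocks $J_\sigma$ and $e^{\sigma T}I$. Define $\Phi$ by \eqref{floq}, and note that $P(t+T)=S^{-1}P(t)$.

By \eqref{chains}, $\Lambda\Phi=0$. The columns of $\Phi$ are independent. Indeed, if $\Phi a=0$, then $Q(t)S^je^{(t+jT)J}a=0$ for all $j\in\Z$. Separating the exponentials and the powers of $j$ gives $Q_\sigma J_\sigma^la_\sigma=0$ for all $\sigma$ and $l$, so $a=0$ by \eqref{min}.

\subsection{Solvability of the linearized equation on the line}
For $b\in X_{\eta_1}(\C^{1+n_0})$ define
\[
 \mathcal M(t)b:=AQ(t)b(0)-L(t)\Big[\theta\mapsto Q(t+\theta)\int_0^\theta e^{(\theta-s)J}b(s)\,ds\Big],\qquad
 (\mathbb Mb)(t):=\mathcal M(t)b_t .
\]
Note that $\mathcal M(t)b$ depends only on $b|_{\mathcal I}$. Let $X_\eta^1:=\{a\in X_\eta(\C^{1+n_0}):\dot a\in X_\eta\}$. Variation of constants from time $t$, together with $\Lambda\Phi=0$, gives
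\begin{equation}\label{LQ}
 \Lambda(Qa)=\mathbb M(\dot a-Ja),\qquad a\in X^1_{\eta_1}.
\end{equation}

\begin{proposition}\label{lin}
There are $T$-periodic $C^{m-3}$ maps $\mathcal G,\mathcal G_1:\R\to\mathcal L(X_{\eta_1}(E),E)$ such that the following holds for $0<\eta\le\eta_1$.
\begin{enumerate}
\item[(a)] The columns of $\Phi$ span the kernel of $\Lambda$ in $X_\eta^A$.
\item[(b)] For $f\in X_\eta$, the function $(\mathbb Gf)(t):=\mathcal G(t)f_t$ lies in $X_\eta^A$, and $A\frac d{dt}(\mathbb Gf)(t)=\mathcal G_1(t)f_t$. For all $a\in X_\eta^1$,
\begin{equation}\label{key}
 \Lambda(Qa+\mathbb Gf)=f+\mathbb M(\dot a-Ja-Pf).
\end{equation}
\item[(c)] The map $(a,f)\mapsto(Qa+\mathbb Gf,\ \dot a-Ja-Pf)$ is an isomorphism from $X_\eta^1\times X_\eta$ onto $X_\eta^A\times X_\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y_\pm$ consist of the continuous $f$ for which $e^{\mp\beta t}f(t)$ is bounded for all $\beta\in(\eta_1,2\eta_1)$. For $f\in Y_\pm$, the Floquet transform
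\[
 \hat f(z)(t):=\sum_{j\in\Z}e^{-z(t+jT)}f(t+jT)
\]
is holomorphic with values in $C_T$ in the strip $\eta_1<\pm\operatorname{Re}z<2\eta_1$. For any $z_0$ in this strip,
\[
 f(t)=\frac T{2\pi i}\int_{z_0}^{z_0+2\pi i/T}e^{zt}\hat f(z)(t)\,dz .
\]
If $y,A\dot y\in Y_\pm$, then $\Lambda y\in Y_\pm$ and $\widehat{\Lambda y}=\Delta\hat y$. This holds because $\sum_je^{-zjT}y_{jT}$ converges in $X_{\eta_0}^A$ and $\Lambda$ commutes with $\mathsf T_T$. Define
\[
 (\mathbb G^\pm f)(t):=\frac T{2\pi i}\int_{z_0}^{z_0+2\pi i/T}e^{zt}\big(\Delta(z)^{-1}\hat f(z)\big)(t)\,dz .
\]
The integrand has period $2\pi i/T$ in $z$, so the integral does not depend on $z_0$ in the strip. Hence $\mathbb G^\pm$ is the inverse of $\Lambda:\{y:y,A\dot y\in Y_\pm\}\to Y_\pm$. If $f\in Y_+\cap Y_-$, then $\hat f$ is holomorphic for $|\operatorname{Re}z|<2\eta_1$. The residue theorem and \eqref{keld} then give
\begin{equation}\label{jump}
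 \mathbb G^+f-\mathbb G^-f=\Phi\int_\R e^{-sJ}P(s)f(s)\,ds .
\end{equation}

A smooth partition of unity splits any $f\in X_{\eta_1}$ as $f_++f_-$, with $f_\pm$ vanishing near $\mp\infty$. Then $f_\pm\in Y_\pm$. If $\Lambda y=0$ with $y\in X_\eta^A$, then $f:=\Lambda y_+=-\Lambda y_-$ lies in $Y_+\cap Y_-$, and $y=\mathbb G^+f-\mathbb G^-f$. This proves (a).

For $f\in X_{\eta_1}$ put
\begin{align*}
 a_f(t)&:=\int_{-\infty}^te^{(t-s)J}P(s)f_+(s)\,ds-\int_t^\infty e^{(t-s)J}P(s)f_-(s)\,ds,\\
 \mathbb Gf&:=\mathbb G^+f_++\mathbb G^-f_--Qa_f .
\end{align*}
By \eqref{jump}, $\mathbb Gf$ does not depend on the splitting. Hence $\mathbb G$ commutes with $\mathsf T_T$. Let $\mathcal G(s)f$ and $\mathcal G_1(s)f$ be the values at $0$ of $y=\mathsf T_s\mathbb G\mathsf T_{-s}f$ and of $A\dot y$. This $y$ is given by the same formulas, with a fixed splitting and with $L$, $Q$ and $P$ translated by $s$. Thus $\mathcal G(s)$ and $\mathcal G_1(s)$ are bounded on $X_{\eta_1}$, and they are $T$-periodic and $C^{m-3}$ in $s$. We have $\dot a_f=Ja_f+Pf$ and $\Lambda(Qa_f+\mathbb Gf)=f$. Applying \eqref{LQ} to $a-a_f$ proves (b).

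If $(a,f)$ is mapped to zero in (c), then $f=0$ by \eqref{key}. So $Qa=\Phi a(0)=0$ and $a=0$. Given $(y,b)$, put $f:=\Lambda y-\mathbb Mb$, and solve $\dot a=Ja+Pf+b$ with $a(0)=0$. Then $a\in X_\eta^1$, and $y-Qa-\mathbb Gf=\Phi a_0$ for some $a_0$ by \eqref{key} and (a). Thus $(a+e^{tJ}a_0,f)$ is a preimage of $(y,b)$. The open mapping theorem completes the proof.
\end{proof}

We now change the basis of $\C^{1+n_0}$, which preserves all identities of this subsection. By (a) and Lemma~\ref{gamma}, we may take $\Phi$ real with $\Phi e_0=\dot\gamma$. The matrix $Se^{TJ}$ is then real and fixes $e_0$. By uniqueness of the Jordan decomposition, $S$ and $J$ are real, $Se_0=e_0$ and $Je_0=0$. The operators $\mathbb G^\pm$ are real, so $P$ is real by \eqref{jump}. Finally, $S$ is semisimple with eigenvalues of modulus one, so the basis can be chosen to make it orthogonal. This gives \eqref{floq} as stated in Section~\ref{s:main}.

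\section{Periodic normalization at all orders}\label{s:nf}
\subsection{Computation of the coefficients}
Put $\Lambda_0:=\Lambda$ and, for $l\ge1$,
\[
 (\Lambda_ly)(\tau):=\delta_{l1}Ay(\tau)-L(\tau)[\theta\mapsto\theta^ly(\tau+\theta)] .
\]
These are the derivatives of the characteristic operator, in the sense that
\begin{equation}\label{LD}
 \Lambda_l(e^{z\tau}q)=e^{z\tau}\Delta^{(l)}(z)q\qquad\text{for $T$-periodic }q .
\end{equation}
Choose complex coordinates in which $S=\operatorname{diag}(\lambda_0,\dots,\lambda_{n_0})$ with $\lambda_0=1$, and write $\lambda^\mu:=\lambda_1^{\mu_1}\cdots\lambda_{n_0}^{\mu_{n_0}}$. The coefficient of $\xi^\mu\alpha^\nu$ in an element of $\mathcal K_j$ has the form $e^{z\tau}q(\tau)$, with $e^{zT}=\lambda^\mu$ and $q$ periodic. All equations below are therefore periodic boundary-value problems for $\Delta$.

Let $K_{<j}$ and $W_{<j}$ be the parts of $K$ and $W$ of degree less than $j$. They determine $h_1,\dots,h_{j-1}$ through \eqref{hist}, and hence also
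\begin{equation}\label{res}
 G_j:=[F(\gamma_\tau+h_1+\dots+h_{j-1},\alpha)]_j,\qquad
 R_j:=G_j-\sum_{l\ge1}\frac1{l!}\Lambda_l\big[\partial_{W_{<j}}^lK_{<j}\big]_j .
\end{equation}
Only derivatives $\partial_\tau^nK_i$ with $i+n\le j$ occur here, where $K_0=\gamma$. Together with the symmetries of $K$ and $W$, this shows that $R_j\in\mathcal K_j$.

\begin{lemma}
The pair \eqref{KW} is a periodic normal form of order $k$ if and only if the homological equation
\begin{equation}\label{HOM}\tag{HOM}
 \sum_{l\ge0}\frac{\Lambda_l\partial_N^lK_j}{l!}+\sum_{i,l\ge0}\frac{(\Lambda_{i+l+1}Q)\,J^i\partial_N^lw_j}{(i+l+1)!}=R_j
\end{equation}
holds for $j=2,\dots,k$.
\end{lemma}
\begin{proof}
In degrees $0$ and $1$, equation \eqref{inv} holds because $\gamma$ is a solution and $\Lambda\Phi=0$. In degree $j\ge2$ it reads
\[
 A\partial_\tau K_j+A[\partial_WK]_j-L(\tau)h_j=G_j .
\]
By the variational equation of \eqref{trunc}, the term $w_j$ changes $c^*(\theta)$ by $\int_0^\theta e^{(\theta-s)J}w_j(e^{sN}\xi,\alpha)\,ds+O(\varrho^{j+1})$. The contribution of $(K_j,w_j)$ to $h_j(\theta)$ is therefore
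\begin{equation}\label{contr}
 K_j(\tau+\theta,e^{\theta N}\xi,\alpha)+Q(\tau+\theta)\int_0^\theta e^{(\theta-s)J}w_j(e^{sN}\xi,\alpha)\,ds .
\end{equation}
Its contribution to $[\partial_WK]_j$ is $\partial_NK_j+Qw_j$. The integral equals $\sum_{i,l}\theta^{i+l+1}J^i\partial_N^lw_j/(i+l+1)!$. These contributions thus give the left-hand side of \eqref{HOM}, and the remaining terms give $R_j$.
\end{proof}

Let $\Pi$ be the projection onto $\mathcal W_j$ that keeps the monomial $\xi^\mu\alpha^\nu$ in component $i$ precisely when $\lambda^\mu=\lambda_i$. Put $\ad:=\partial_N-J$.

\begin{theorem}\label{formula}
Let $2\le j\le k$ and $w_j\in\mathcal W_j$. Equation \eqref{HOM} has a solution $K_j\in\mathcal K_j$ if and only if
\begin{equation}\label{coef}
 w_j\equiv\Pi\,\langle P,R_j\rangle\pmod{\ad\mathcal W_j}.
\end{equation}
Hence the periodic normal forms of order $k$ are exactly the results of the following recursion. For $j=2,\dots,k$, compute $R_j$ from \eqref{res}, choose $w_j$ according to \eqref{coef}, and take any solution $K_j$ of \eqref{HOM}.
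\end{theorem}
\begin{proof}
Suppose that \eqref{HOM} holds, and apply $\Pi\langle P,\cdot\rangle$ to it. This pairs the block $e^{-\sigma\tau}P_\sigma$ with the monomials that satisfy $\lambda^\mu=e^{\sigma T}$. For these monomials, the coefficients of $K_j$ are $e^{\sigma\tau}$ times periodic functions, and those of $w_j$ lie in the block $\sigma$. Modulo $\ad\mathcal W_j$, we may replace $\partial_N^l$ by left multiplication with $J^l$. By \eqref{LD}, the first sum then vanishes because of \eqref{chains}, and the second becomes $w_j$ because of \eqref{norm}. This proves \eqref{coef}.

Conversely, assume \eqref{coef}. On $\R^{1+n_0}$-valued homogeneous polynomials of degree $j$, consider the finite-dimensional problem
\begin{equation}\label{ode}
 \partial_\tau u+\ad u=PR_j-w_j,\qquad u(\tau+T)=\mathcal Su(\tau),
\end{equation}
where $(\mathcal Su)(\xi,\alpha):=S^{-1}u(S\xi,\alpha)$. The right-hand side has the periodicity required of $u$. The operator $\mathcal S$ is semisimple and commutes with the nilpotent operator $\ad$. On an eigenspace of $\mathcal S$ with eigenvalue $\kappa\ne1$, the problem is uniquely solvable because $\kappa-e^{-T\ad}$ is invertible. The eigenspace for $\kappa=1$ is $\mathcal W_j$. There $\partial_\tau+\ad$ is invertible on periodic functions of mean zero, and the equation for the mean is solvable by \eqref{coef}. So \eqref{ode} has a solution, which we may take real. Put
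\[
 K_j(\tau,\xi,\alpha):=Q(\tau)u(\tau,\xi,\alpha)+\mathcal G(\tau)\big[\theta\mapsto R_j(\tau+\theta,e^{\theta N}\xi,\alpha)\big].
\]
Then $K_j\in\mathcal K_j$. For fixed $(\xi,\alpha)$, let $\sharp$ denote evaluation along $t\mapsto(t,e^{tN}\xi,\alpha)$. We have $K_j^\sharp=Qu^\sharp+\mathbb GR_j^\sharp$ and $\dot u^\sharp-Ju^\sharp-PR_j^\sharp=-w_j^\sharp$. So \eqref{key} gives $\Lambda K_j^\sharp+\mathbb Mw_j^\sharp=R_j^\sharp$. In view of \eqref{contr}, this is \eqref{HOM}.
\end{proof}

We now specialize the theorem. Let $p_0,\dots,p_{n_0}$ be the rows of $P$. At $\alpha=0$, write $K=\sum q_\mu(\tau)\xi^\mu$ with $q_0=\gamma$, and let $h_\mu$, $G_\mu$ and $R_\mu$ denote the coefficients of $\xi^\mu$ in the corresponding terms. Let $B$ and $C$ be the second and third derivatives of $F(\cdot,0)$ at $\gamma_\tau$. For $n_0=1$ we have
\[
 G_2=\tfrac12B(h_1,h_1),\qquad G_3=B(h_1,h_2)+\tfrac16C(h_1,h_1,h_1).
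\]

\subsection{Fold and cusp bifurcations}
Here $n_0=1$, $S=I$ and $Je_1=e_0$. The range of $\ad$ consists of all terms in the direction $e_0$. We may therefore take $\dot\tau=1+\xi$ and, at $\alpha=0$, $\dot\xi=\sum_{j\ge2}b_j\xi^j$. If $b_i=0$ for $i<j$, then $h_i(\theta)=\sum_{l=0}^i\theta^lq_{i-l}^{(l)}(\tau+\theta)/l!$ for $i<j$, and
\[
 b_j=\langle p_1,R_j\rangle,\qquad R_j=G_j-\sum_{l=1}^j\frac1{l!}\Lambda_lq_{j-l}^{(l)} .
\]
If also $b_j=0$, the next function solves $\Lambda q_j=R_j$. The case $j=2$ is the fold coefficient of \cite{BLSK}, and $j=3$ is the cusp coefficient. The coefficient of $\alpha$ in $\dot\xi$, which decides transversality of the fold, is $\langle p_1,D_2F(\gamma_\tau,0)\rangle$.

\subsection{Period-doubling and generalized period-doubling bifurcations}
Here $S=\operatorname{diag}(1,-1)$ and $J=0$. The critical normal form is $\dot\tau=1+a_2\xi^2+a_4\xi^4+\cdots$, $\dot\xi=b_3\xi^3+b_5\xi^5+\cdots$. We obtain
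\[
 a_2=\langle p_0,G_2\rangle,\qquad \Lambda q_2=G_2-a_2\Lambda_1\dot\gamma,\qquad
 R_3=G_3-a_2\Lambda_1\dot q_1,\qquad b_3=\langle p_1,R_3\rangle .
\]
This is the period-doubling coefficient of \cite{BLSK}, with the prefactor $1/6$ used in the supplement of that paper. Its main text has $1/3$, which does not affect the sign. If $b_3=0$, then $\Lambda q_3=R_3$ and
\begin{gather*}
 R_4=G_4-a_2\Lambda_1\dot q_2-\tfrac12a_2^2\Lambda_2\ddot\gamma,\qquad a_4=\langle p_0,R_4\rangle,\qquad \Lambda q_4=R_4-a_4\Lambda_1\dot\gamma,\\
 b_5=\big\langle p_1,\ G_5-\Lambda_1(a_2\dot q_3+a_4\dot q_1)-\tfrac12a_2^2\Lambda_2\ddot q_1\big\rangle .
\end{gather*}

\subsection{Neimark--Sacker and Chenciner bifurcations}
Here $S=\operatorname{diag}(1,\lambda,\bar\lambda)$ with $\lambda=e^{i\omega T}$, $J=0$, and $q_{jl}$ multiplies $\xi^j\bar\xi^l$. If $\lambda^j\ne1$ for $1\le j\le4$, then $\dot\tau=1+a_2|\xi|^2+\cdots$ and $\dot\xi=b_3\xi|\xi|^2+\cdots$, where
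\[
 a_2=\langle p_0,G_{11}\rangle,\qquad b_3=\langle p_1,G_{21}-a_2\Lambda_1\dot q_{10}\rangle .
\]
By Remark~\ref{rot}, the coefficient $d$ of \cite{BLSK} is $b_3+i\omega a_2$. If $\operatorname{Re}b_3=0$ and $\lambda^j\ne1$ for $1\le j\le6$, the next terms are $a_4|\xi|^4$ and $b_5\xi|\xi|^4$, with
\begin{align*}
 a_4&=\big\langle p_0,\ G_{22}-a_2\Lambda_1\dot q_{11}-\tfrac12a_2^2\Lambda_2\ddot\gamma\big\rangle,\\
 b_5&=\big\langle p_1,\ G_{32}-\Lambda_1\big((a_2\partial_\tau+b_3)q_{21}+a_4\dot q_{10}\big)-\tfrac12\Lambda_2(a_2\partial_\tau+b_3)^2q_{10}\big\rangle .
\end{align*}

\subsection{Strong resonance 1:2}
Here $S=\operatorname{diag}(1,-1,-1)$, $Je_1=0$ and $Je_2=e_1$. The $\xi$-components of $\ad u$ are $(\xi_2\partial_1u_1-u_2,\ \xi_2\partial_1u_2)$. Reducing \eqref{coef} modulo these terms gives $\dot\xi_1=\xi_2$ and $\dot\xi_2=a\xi_1^3+b\xi_1^2\xi_2$ up to third order, with
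\[
 a=\langle p_2,R_{30}\rangle,\qquad b=\langle p_2,R_{21}\rangle+3\langle p_1,R_{30}\rangle .
\]
The other codimension two cases follow by inserting their matrices $S$ and $J$ into \eqref{coef}.

\section{Construction of the center manifold}\label{s:cm}
We now prove the second part of Theorem~\ref{main}. Fix a periodic normal form $(K,W)$ of order $k$, and put
\[
 W_{\rm nl}:=W-w_1,\qquad Z:=\R^{1+n_0}\times E,\qquad \eta_*:=\frac{\eta_1}{k+r+3},\qquad \eta:=\frac{\eta_*}{r+2}.
\]
Since $S$ is orthogonal, all estimates below are uniform in the phase $\tau$. In this section $C$ denotes a constant.

\subsection{The fixed point problem}
Given $c_0=(\tau_0,\xi_0)$, $\alpha$ and $g=(v,f)\in X_{\eta_*}(Z)$, let $c=(\tau,\xi)$ solve
\begin{equation}\label{path}
 \dot c=e_0+Jc+v,\qquad c(0)=c_0 .
\end{equation}
Thus $c$ is affine in $(c_0,v)$. Define
\begin{equation}\label{ansatz}
 x(t):=K(c(t),\alpha)+\mathcal G(\tau(t))f_t,\qquad b:=v-W_{\rm nl}(\xi,\alpha)-P(\tau)f .
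\end{equation}
By Proposition~\ref{lin}(b), the function $(s,t)\mapsto A\mathcal G(s+t)f_t$ is $C^1$. Setting $s=\tau(t)-t$ gives
\begin{equation}\label{xdot}
 A\dot x(t)=AD_cK(c,\alpha)\dot c+\mathcal G_1(\tau)f_t+(\dot\tau-1)A\mathcal G'(\tau)f_t .
\end{equation}
Define $\mathcal R(c_0,g,\alpha)\in Z$ by
\[
 \mathcal R^f:=f(0)+\mathcal M(\tau_0)b-A\dot x(0)+F(x,\alpha),\qquad
 \mathcal R:=\big(W_{\rm nl}(\xi_0,\alpha)+P(\tau_0)\mathcal R^f,\ \mathcal R^f\big).
\]

\begin{lemma}\label{quad}
For small $(\xi_0,g,\alpha)$, the maps $x,b\in X_{\eta_1}$ and $\mathcal R\in Z$ are $C^{r+1}$ in $(c_0,g,\alpha)$, with bounded derivatives. Both $\mathcal R$ and $D_{(c_0,g)}\mathcal R$ vanish at $(\xi_0,g,\alpha)=0$.
\end{lemma}
\begin{proof}
The maps $K$ and $W$ are polynomials of degree at most $k$ in $\xi$. The maps $K$, $P$, $\mathcal G$, $\mathcal G_1$ and $\mathcal M$ are $C^{r+3}$ in $\tau$. The quantities $\xi(t)$ and $f_t$, and the variations of $c(t)$ and $f_t$, are $O(e^{\eta_*|t|})$. Hence the derivatives of $x(t)$ and $b(t)$ of order $j\le r+2$ are $O(e^{(k+j+1)\eta_*|t|})$, and so $O(e^{\eta_1|t|})$. By Taylor's formula, $x$ and $b$ are $C^{r+1}$ into $X_{\eta_1}$. At $(\xi_0,g,\alpha)=0$ we have $x=\gamma_{\tau_0}$ and $b=0$. Since $\Gamma$ is compact, the derivatives of $F$ are bounded near $\Gamma\times\{0\}$. With \eqref{xdot}, this proves the smoothness of $\mathcal R$ and shows that it vanishes at these points.

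At such a point, let $(a,v,f)$ be a variation of $(c,v,f)$, so that $\dot a=Ja+v$. The variations of $x$ and $b$ are
\[
 y(t)=Q(\tau_0+t)a(t)+\mathcal G(\tau_0+t)f_t\qquad\text{and}\qquad v(t)-P(\tau_0+t)f(t).
\]
The variation of \eqref{xdot} is $A\dot y$. The variation of $\mathcal R^f$ therefore vanishes by \eqref{key}, translated by $\tau_0$. Finally, $W_{\rm nl}=O(|\xi|^2+|\alpha|)$.
\end{proof}

Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\mathcal R_\varepsilon:=\chi(|\xi_0|/\varepsilon)\mathcal R$. Consider the convex set on which $\|g\|_{\eta_*}\le\varepsilon$, $|\alpha|<\varepsilon^2$ and $c_0$ is arbitrary. On this set, Lemma~\ref{quad} gives
\[
 |\mathcal R_\varepsilon|\le C\varepsilon^2,\qquad \|D_{(c_0,g)}\mathcal R_\varepsilon\|\le C\varepsilon,
\]
with $C$ independent of small $\varepsilon$. We solve
\begin{equation}\label{fix}
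 g(t)=\mathcal R_\varepsilon(c(t),g_t,\alpha),\qquad t\in\R,
\end{equation}
with $c$ given by \eqref{path}, in the set $\mathfrak B:=\{g:\|g\|_0\le\varepsilon\}$.

For $\zeta\in[\eta,\eta_*]$, this set is closed in $X_\zeta$, and
\[
 |c(t)-c'(t)|+\|g_t-g_t'\|_{\eta_*}\le Ce^{\zeta|t|}\big(|c_0-c_0'|+\|g-g'\|_\zeta\big).
\]
Fix $\varepsilon$ so small that the right-hand side of \eqref{fix} maps $\mathfrak B$ into itself, and that these estimates give the contraction factor $1/2$ in all these norms. Then \eqref{fix} has a unique solution $g[c_0,\alpha]=(v[c_0,\alpha],f[c_0,\alpha])\in\mathfrak B$. It is Lipschitz in $(c_0,\alpha)$ with values in $X_\eta$.

\subsection{Smoothness}
\begin{lemma}\label{smooth}
The map $(c_0,\alpha)\mapsto g[c_0,\alpha]\in X_{\eta_*}$ is $C^r$, with bounded derivatives.
\end{lemma}
\begin{proof}
Let $\beta=(c_0,\alpha)$ and $\beta'$ be two points, and put $s(t):=|\beta'-\beta|e^{\eta|t|}$. Say that a function of $t$ and $\beta'$ has an \emph{expansion of order $j$} if it equals
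\[
 u_1(t)+\dots+u_j(t)+O(s(t)^{j+1}),
\]
where $u_i(t)=O(s(t)^i)$ is continuous in $t$ and is a homogeneous polynomial of ordinary degree $i$ in $\beta'-\beta$. All constants must be independent of $\beta$.

The increment $d:=g[\beta']-g[\beta]$ has an expansion of order $0$. Suppose that it has expansions of all orders less than $j$, where $j\le r$. The increment of $(c(t),g_t,\alpha)$ then has them too. Apply Taylor's formula of order $j$ to $\mathcal R_\varepsilon$ in \eqref{fix}. The remainder is $O(s^{j+1})$. Each multilinear term with at least two factors has an expansion of order $j$. To see this, expand its factors one at a time, each only as far as is needed for total order $j$, using that every factor is $O(s)$.

Hence $(I-\mathcal T)d$ has an expansion of order $j$, where $\mathcal T$ is the linearization in $g$ of the right-hand side of \eqref{fix} at $g[\beta]$. This operator has norm at most $1/2$ on each of $X_\eta,X_{2\eta},\dots,X_{(r+1)\eta}$. By the Neumann series, $d$ has an expansion of order $j$.

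We conclude that for every $\beta$ there is a polynomial $\pi_\beta$ of degree at most $r$, with uniformly bounded derivatives at $\beta$, such that
\[
 \|g[\beta']-\pi_\beta(\beta')\|_{\eta_*}\le C|\beta'-\beta|^{r+1}.
\]
For nearby $\beta$ and $\beta'$, the polynomials $\pi_\beta$ and $\pi_{\beta'}$ differ by $O(|\beta'-\beta|^{r+1})$ on the ball of radius $|\beta'-\beta|$ about $\beta'$. Their $j$th derivatives at $\beta'$ thus differ by $O(|\beta'-\beta|^{r+1-j})$. It follows that $\beta\mapsto D^j\pi_\beta(\beta)$ is continuous for $j\le r$, and has derivative $D^{j+1}\pi_\beta(\beta)$ for $j<r$.
\end{proof}

Define the $C^r$ maps
\[
 \hat W(c,\alpha):=Jc+v[c,\alpha](0),\qquad \hat K(c,\alpha):=K(c,\alpha)+\mathcal G(\tau)f[c,\alpha].
\]
Uniqueness in \eqref{fix} gives $g[c(t),\alpha]=g[c_0,\alpha]_t$. So the paths \eqref{path} of the fixed points are the solutions of $\dot c=e_0+\hat W(c,\alpha)$, and $x(t)=\hat K(c(t),\alpha)$. Replacing $(c_0,v,f)$ by $(\mathsf Dc_0,S^{-1}v,f)$ leaves $x$ and $\mathcal R^f$ unchanged and preserves \eqref{fix}. This proves the stated symmetries of $\hat K$ and $\hat W$.

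At any time $t$ with $|\xi(t)|\le\varepsilon$, equation \eqref{fix} is equivalent to
\begin{equation}\label{meaning}
 b(t)=0,\qquad A\dot x(t)-F(x_t,\alpha)=\mathcal M(\tau(t))b_t .
\end{equation}
Since $\mathcal M(\tau)b_t$ depends only on the values of $b$ on $t+\mathcal I$, assertion (i) follows.

\subsection{Agreement with the normal form}
\begin{lemma}
We have $\hat K-K=O(\varrho^{k+1})$, $\hat W-W=O(\varrho^{k+1})$ and $\|g[c,\alpha]\|_{\eta_*}=O(\varrho^2)$.
\end{lemma}
\begin{proof}
We use the following observation. Let $y\in X_\zeta$ depend on $(\xi,\alpha)$ with bounded derivatives up to order $k+1$. If $j\le k+1$ and $y(t)=O(\varrho^j)$ for each fixed $t$, then $\|y\|_\zeta=O(\varrho^j)$. Indeed, the Taylor terms of $y$ of degree less than $j$ vanish at every $t$.

Let $c^*=(\tau^*,\xi^*)$ solve \eqref{trunc} with $c^*(0)=c$. Let $v^*(t)$ be the Taylor polynomial of degree $k$ of $W_{\rm nl}(\xi^*(t),\alpha)$, and put $g^*:=(v^*,0)$. This is a polynomial in $t$, and $\|g^*\|_{\eta_*}=O(\varrho^2)$. For $g=g^*$, the path \eqref{path} is the Taylor polynomial of degree $k$ of $c^*$, and its derivative at $0$ is $e_0+W$. By the observation,
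\[
 b=O(\varrho^{k+1}),\qquad x=\gamma_\tau+h_1+\dots+h_k+O(\varrho^{k+1})\qquad\text{in }X_{\eta_1}.
\]
So \eqref{inv} gives $\mathcal R^f(c,g^*,\alpha)=O(\varrho^{k+1})$.

We show by induction that $\|g[c,\alpha]-g^*\|_{\eta_*}=O(\varrho^j)$ for $j\le k+1$. This holds for $j=1$, because $g[c,\alpha]=0$ when $\varrho=0$. Suppose that it holds for some $j\le k$. Between $g^*$ and $g[c,\alpha]$ we have $D_g\mathcal R^f=O(\varrho)$. Hence, for small $\varrho$,
\[
 f[c,\alpha](0)=\mathcal R^f(c,g[c,\alpha],\alpha)=O(\varrho^{j+1}),\qquad
 \hat W-W=P(\tau)f[c,\alpha](0)=O(\varrho^{j+1}).
\]
By Gronwall's inequality, the flows of $e_0+\hat W$ and $e_0+W$ differ by $O(\varrho^{j+1})$ at each fixed time. Since $g[c,\alpha](t)=g[c(t),\alpha](0)$, we get $g[c,\alpha](t)-g^*(t)=O(\varrho^{j+1})$ for each $t$. Lemma~\ref{smooth} and the observation complete the induction. The three claims follow from the case $j=k+1$.
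\end{proof}

In particular, the derivative of $c_0\mapsto x$ at $\varrho=0$ is $a\mapsto\Phi(\tau_0+\cdot)e^{-\tau_0J}a$, which is injective. The map $(c_0,\alpha)\mapsto(x,\alpha)$ is thus an immersion along the compact circle $\{\varrho=0\}/\mathsf D$. It is injective on that circle because $T$ is minimal. It therefore embeds a neighborhood of the circle. This proves (iii), after the radius $\varepsilon$ in the statement of the theorem is decreased. Assertion (i) is not affected.

\subsection{Solutions that stay near the cycle}
It remains to prove (ii). Let $x$ solve \eqref{DE} on $\R$, and let $\delta':=|\alpha|+\sup_t\dist(x_t,\Gamma)$ be small. We show that $x$ has the form \eqref{ansatz} with $b=0$.

\emph{An approximate phase.} For $j\in\Z$ choose $s_j$ with $\|x_j-\gamma_{s_j}\|_{\eta_0}\le\delta'$. Then $\|\gamma_{s_j+1}-\gamma_{s_{j+1}}\|_{\eta_0}\le C\delta'$. Since $s\mapsto\gamma_s$ is a $C^1$ embedding of $\R/T\Z$, we may change the $s_j$ by multiples of $T$ so that $|s_{j+1}-s_j-1|\le C\delta'$. Interpolation gives a $C^1$ function $\bar\tau$ with
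\begin{equation}\label{slow}
 |\dot{\bar\tau}(t)-1|+\|x_t-\gamma_{\bar\tau(t)}\|_{\eta_0}\le C\delta',\qquad t\in\R .
\end{equation}

\emph{The equation for the correction.} For $0\le\zeta<1$, the operators $1+\partial_t:X_\zeta^1\to X_\zeta$ and $1+A\partial_t:X_\zeta^A\to X_\zeta$ are isomorphisms. For $y=(u,f)\in X_0(Z)$ put
\begin{gather*}
 c:=\bar\tau e_0+(1+\partial_t)^{-1}u,\qquad \tilde x(t):=K(c(t),\alpha)+\mathcal G(\tau(t))f_t,\\
 \mathcal Z(y):=\big((1+A\partial_t)(\tilde x-x),\ \dot c-e_0-W(\xi,\alpha)-P(\tau)f\big).
\end{gather*}
By \eqref{slow} and \eqref{DE}, $\|\mathcal Z(0)\|_0\le C\delta'$.

By \eqref{xdot}, $\mathcal Z(y)(t)$ is the sum of a term independent of $y$ and a $C^2$ function of $(c(t),\dot c(t),f_t,\alpha)$. The derivatives of this function are bounded for bounded $(\xi,\dot c,f_t,\alpha)$. Its linearization at $(se_0,e_0,0,0)$, expressed in terms of $y_t$, is a bounded operator $\mathcal B(s)$ on $X_{\eta_1}(Z)$ that is Lipschitz in $s$. With $(\bar{\mathbb B}y)(t):=\mathcal B(\bar\tau(t))y_t$, we obtain
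\begin{equation}\label{DZ}
 \|D\mathcal Z(y)-\bar{\mathbb B}\|_{X_0\to X_0}\le C(\delta'+\|y\|_0)\qquad\text{for small }y .
\end{equation}

\emph{An approximate right inverse.} Define $(\mathbb B^sy)(t):=\mathcal B(s+t)y_t$. For $s=0$, this is the isomorphism of Proposition~\ref{lin}(c), composed with $(1+\partial_t)^{-1}$ and $1+A\partial_t$. For other $s$ it is conjugate to $\mathbb B^0$ by a translation. So $\mathbb B^s$ is invertible on $X_\eta$. Moreover, $\mathbb B^{s+T}$ and $\mathbb B^s$ differ only by the isometry $S$. The inverses are therefore uniformly bounded and Lipschitz in $s$.

Put $\mathcal C(s)\phi:=((\mathbb B^s)^{-1}\phi)(0)$. Translation gives $((\mathbb B^s)^{-1}\phi)(\theta)=\mathcal C(s+\theta)\phi_\theta$. For $\phi\in X_0$, define the bounded continuous function $(\bar{\mathbb C}\phi)(t):=\mathcal C(\bar\tau(t))\phi_t$. By \eqref{slow},
\[
 \big|(\bar{\mathbb C}\phi)(t+\theta)-((\mathbb B^{\bar\tau(t)})^{-1}\phi_t)(\theta)\big|\le C\delta'|\theta|\,\|\phi\|_0 .
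\]
As a function of $\theta$, the difference thus has norm at most $C\delta'\|\phi\|_0$ in $X_\eta$. Applying $\mathcal B(\bar\tau(t))$ yields
\[
 \|\bar{\mathbb B}\bar{\mathbb C}\phi-\phi\|_0\le C\delta'\|\phi\|_0 .
\]

\emph{Conclusion.} By this estimate and \eqref{DZ}, the map $\phi\mapsto\phi-\mathcal Z(\bar{\mathbb C}\phi)$ is a contraction of a ball of radius $C\delta'$ in $X_0$ when $\delta'$ is small. Its fixed point gives $c$ and $f$ with
\[
 \tilde x=x,\qquad \dot c=e_0+W(\xi,\alpha)+P(\tau)f,\qquad \|\xi\|_0+\|f\|_0\le C\delta' .
\]
Put $v:=W_{\rm nl}(\xi,\alpha)+P(\tau)f$. For small $\delta'$ we have $(v,f)\in\mathfrak B$ and $|\xi|<\varepsilon$, and \eqref{meaning} holds for all $t$. Thus $(v,f)=g[c(0),\alpha]$. This proves (ii) and completes the proof of Theorem~\ref{main}. \qed

\section{Examples}\label{s:ex}
The smoothness assumption allows exponentially fading memory. Consider, for instance, a term $\int\kappa(\theta)\psi(x(t+\theta))\,d\theta$ with $\int|\kappa(\theta)|e^{a|\theta|}d\theta<\infty$ for some $a>0$. Let $\psi$ be smooth on $\R^n$, and cut it off away from the range of $\gamma$. This term is $C^m$ on $X_{\eta_0}$ as soon as $(m+1)\eta_0\le a$. We now verify \eqref{H}.

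\subsection{Retarded, renewal and neutral equations}
Consider the finite-dimensional system
\begin{equation}\label{causal}
 \dot y(t)=F_1(y_t,w_t,\alpha),\qquad w(t)=F_2(y_t,w_t,\alpha),\qquad \mathcal I=(-\infty,0].
\end{equation}
Either component may be absent.

\begin{proposition}
Suppose that along $\Gamma$,
\[
 D_wF_2\,\phi=L_1(\tau)\phi+\int_{-\infty}^0\kappa(\tau,\theta)\phi(\theta)\,d\theta ,
\]
where $\tau\mapsto\kappa(\tau,\cdot)\in L^1$ is continuous and $T$-periodic, and $|L_1(\tau)\phi|\le\rho\|\phi\|_0$ with $\rho<1$. Then \eqref{H} holds.
\end{proposition}
\begin{proof}
Since only the past enters, $\Delta$ extends holomorphically to $\operatorname{Re}z>-\eta_0$. It has the block form
\[
 \Delta(z)=\begin{pmatrix}\partial_\tau+z-M_{11}(z)&-M_{12}(z)\\-M_{21}(z)&I-M_1(z)-M_2(z)\end{pmatrix},
\]
where $M_1$ and $M_2$ come from $L_1$ and $\kappa$. For $\operatorname{Re}z\ge0$, all the operators $M$ are uniformly bounded on $C_T$, and $\|M_1(z)\|\le\rho$. The kernels $\kappa(\tau,\cdot)$ form a compact subset of $L^1$. So $M_2(z)$ is compact by the Arzel\`a--Ascoli theorem, and $\|M_2(z)\|\to0$ as $z\to+\infty$.

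The periodic $C^1$ functions embed compactly in $C_T$. Modulo compact operators, $\Delta(z)$ is therefore triangular with invertible diagonal entries $\partial_\tau+1$ and $I-M_1(z)$. Hence it is Fredholm for $\operatorname{Re}z\ge0$. It is invertible for large real $z$, because $\|(\partial_\tau+z)^{-1}\|\le1/z$ on $C_T$. The analytic Fredholm theorem now gives \eqref{H}.
\end{proof}

Thus \eqref{H} holds for every DDE with finite or exponentially fading delay. It also holds for renewal equations and for coupled systems of the two kinds, where $L_1=0$. The neutral equations $\frac d{dt}[x(t)-D(x_t)]=G(x_t)$ and $\dot x(t)=G(x_t,\dot x_t)$ take the form \eqref{causal} with $w=x$ and $w=\dot x$, respectively. They are covered when the linearized neutral term is a contraction.

\subsection{Abstract DDEs}
Let $\mathcal A$ generate a $C_0$-semigroup on $E$, and consider mild solutions of
\[
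 \dot x(t)=\mathcal Ax(t)+G(x_t,\alpha),
\]
where $G$ is $C^m$ on $C([-h,0],E)\times\R^{n_p}$. For large $\omega$, the operator $(\mathcal Vu)(t):=\int_0^\infty e^{s(\mathcal A-\omega)}u(t-s)\,ds$ is bounded and injective on $X_{\eta_0}$. The bounded mild solutions on $\R$ are exactly the functions $x=\mathcal Vu$, where $u$ is a bounded solution of
\begin{equation}\label{abs}
 0=\omega(\mathcal Vu)(t)+G((\mathcal Vu)_t,\alpha)-u(t).
\end{equation}
This is \eqref{DE} with $A=0$. Let $U$ be the monodromy operator of the cycle on $C([-h,0],E)$.

\begin{proposition}
If the spectrum of $U$ on the unit circle consists of isolated eigenvalues of finite algebraic multiplicity, then \eqref{abs} satisfies \eqref{H}.
\end{proposition}
\begin{proof}
Let $z\in i\R$. Through $y=\mathcal V(e^{zt}q)$, the solutions of $\Delta(z)q=f$ correspond bijectively to the mild solutions of the linearized equation with forcing $e^{zt}f(t)$ that satisfy $y(t+T)=e^{zT}y(t)$. By variation of constants, these correspond to the initial segments $\phi$ with $(e^{zT}-U)\phi=V_zf$, for a bounded operator $V_z$. Hence $\ker\Delta(z)$ is isomorphic to $\ker(e^{zT}-U)$, and the range of $\Delta(z)$ is the preimage under $V_z$ of the range of $e^{zT}-U$. So $\Delta(z)$ is Fredholm, and it is invertible whenever $e^{zT}-U$ is.
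\end{proof}

No $\odot$-reflexivity is needed, which was the obstacle identified in \cite{BLSK}.

\subsection{Equations of mixed type}
Let $E=\R^n$ and $A=I$, and allow both delayed and advanced arguments, of finite or infinite range. Then $\Delta(z)$ is a compact perturbation of $\partial_\tau+1$, so it is Fredholm of index zero. If it is invertible for no $z\in i\R$, then $\Lambda y=0$ has a bounded Floquet solution for every multiplier on the unit circle. These solutions are linearly independent. Together with Proposition~\ref{lin}(a), this shows that \eqref{H} holds \emph{if and only if} the bounded solutions of $\Lambda y=0$ form a finite-dimensional space. In this class, \eqref{H} is therefore necessary for a finite-dimensional center subspace to exist. See \cite{HVL,LdW} for the related question of discreteness of the Floquet spectrum.

\subsection{A neutral equation without the Fredholm property}
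In general, finite dimensionality of the space of bounded solutions cannot replace \eqref{H}. Consider
\[
 \dot u=(1+i)u-|u|^2u,\qquad \frac d{dt}\big[w(t)-(1+\alpha)w(t-1)\big]=-w(t),
\]
with $u\in\C$, $w\in\R$ and the cycle $(e^{it},0)$. At $\alpha=0$, the characteristic function $z(1-e^{-z})+1$ of the second equation has no imaginary zeros. So the only bounded solutions of the linearization are the multiples of $\dot\gamma$.

For $j\ge1$, let $\omega_j>0$ solve $\omega=2\pi j+\arctan(1/\omega)$, and put $\alpha_j:=(1+\omega_j^{-2})^{1/2}-1$. Then $\alpha_j\to0$, and $(e^{it},\rho\cos\omega_jt)$ is a solution at $\alpha=\alpha_j$ for every $\rho$. For fixed small $\rho>0$, these solutions stay near the cycle but have no common Lipschitz constant. The solutions in Theorem~\ref{main}(ii) do have one. Hence no such reduction exists, in any finite dimension.

\section{Conclusion and outlook}
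The characteristic operator determines the center manifold of a cycle and, together with the derivatives of $F$, its entire periodic normal form. Formula \eqref{coef} contains the three coefficients of \cite{BLSK}, all coefficients of higher codimension, and the parameter-dependent terms needed for transversality conditions and branch switching. It holds for the renewal, infinite-delay and abstract equations proposed in \cite{BLSK}, and also for equations that have no semiflow.

Three limitations remain. We have not optimized the number of derivatives, and \cite{BLSK} requires fewer in the cases it treats. State-dependent delays are not covered, because $F$ is then not smooth on a space of continuous functions. Finally, we have not implemented the recursion or analyzed the error of its discretization.

\end{document}
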